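\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\uqb}{U_q(\mathfrak{b})}
\newcommand{\Uqsl}{U_q(\mathfrak{sl}_2)}
\newcommand{\uqsl}{u_q(\mathfrak{sl}_2)}
\newcommand{\rep}{\mathsf{rep}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\nrep}{nlrep}

\begin{document}
\title[Quantum group actions on path algebras]{A short proof of the Kinser--Oswald classification of quantum group actions on path algebras}
\author{Claude}
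\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinser and Oswald parametrized the filtered actions of $\uqb$, $\Uqsl$, generalized Taft algebras and $\uqsl$ on path algebras of quivers. We obtain their parametrization by subtracting an inner skew derivation from each skew-primitive generator. The generator becomes a sum of three $q$-commuting operators, and the defining relations can then be computed one summand at a time.

We also reprove their description of the associated bimodule categories by quivers with relations. A single restriction functor treats all four Hopf algebras, whether or not $q$ is a root of unity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Context and motivation}
All algebras are over a field $\kk$, which is arbitrary unless we say otherwise.

Path algebras are among the few noncommutative algebras whose quantum symmetries can be listed explicitly. Kinser and Walton \cite{KW} did this for Taft algebras and loopless Schurian quivers, and Berrizbeitia \cite{Be} lifted the restrictions on the quiver. Kinser and Oswald \cite{KO} then treated all finite quivers and the Hopf algebras
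\begin{equation}\label{eq:algebras}
\uqb,\qquad T(r,n),\qquad \Uqsl,\qquad \uqsl.
\end{equation}
They also described the bimodule categories from which graded actions are assembled in the framework of \cite{EKW}. Their parametrization has been applied to preprojective algebras \cite{GO}, and its $\uqb$ case has been extended to Hopf--Ore extensions of group algebras \cite{AK}. We give short, self-contained proofs of both main theorems of \cite{KO}.

\subsection{Summary of main results}
Let $H$ be one of the algebras \eqref{eq:algebras}, with grouplike generator $g$. Section \ref{sec:param} proves the following. The conditions are listed in Theorems \ref{thm:b} and \ref{thm:sl2}, and the finite-dimensional quotients are treated in Corollaries \ref{cor:taft} and \ref{cor:small}.

\begin{thm}
Filtered actions of $\uqb$ (resp.\ $\Uqsl$) on $\kk Q$ correspond bijectively to choices of an action on $\kk Q_0$, a compatible action of $g$ on arrows, and one (resp.\ two) linear endomorphisms of $\kk Q_0\oplus\kk Q_1$ subject to explicit conditions.
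\end{thm}

The proof in \cite{KO} works in coordinates, on vertices and then on arrows. Askelsen and Kinser \cite{AK} shorten one step by applying $\Delta^2(x)$ to $a=e_{sa}ae_{ta}$, but still check the Leibniz rule case by case. We instead write a skew-primitive generator $x$, on all of $\kk Q$ at once, as
\[
x(v)=v\gamma+\sigma(v)-\gamma g(v),\qquad \gamma=\sum_i e_i\,x(e_i).
\]
Then $\sigma$ is a skew derivation that kills the vertices, so there are no cases to check. The three terms $q$-commute, which replaces the $q$-multinomial formula and the term-by-term analysis of $x^r$ in \cite{KO}.

Section \ref{sec:bimod} proves the second theorem. See Theorem \ref{thm:main} for the hypotheses.

\begin{thm}
Let $S=\kk^m$ and $S'=\kk^{m'}$ be indecomposable algebras in $\rep(H)$, and put $\ell=\lcm(m,m')$ and $d=\gcd(m,m')$. For the four algebras \eqref{eq:algebras}, the category of $S$-$S'$-bimodules in $\rep(H)$ is equivalent to the category of representations, nilpotent on $b$-loops, of the respective algebras $\Gamma(q^\ell,d)$, $\Gamma_T$, $\Gamma'(q^{2\ell},q^2,d)$, $\Gamma'_T$ of Notation \ref{not:quivers}.
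\end{thm}

The only earlier proof we know, that of \cite{KO}, selects an arrow space for each vertex of an infinite quiver. It uses coset representatives in $\kk^\times$ and an index function defined separately for roots of unity, and it reaches $\Uqsl$ by gluing two equivalences. We restrict once to $d$ fixed arrow spaces and take eigenspaces only at the end. None of those devices is then needed.

The theorems, the map $\sigma$, and the use of induction from $\langle g^\ell\rangle$ with a correcting power of $g$ all come from \cite{KO}. The formula for $\gamma$ is the classical proof that derivations of a separable algebra are inner; see \cite{Ho}. Etingof and Negron \cite[Theorem 3.1, Lemma 6.3]{EN} used inner skew derivations in this way for actions on central simple algebras, including the translation of the Taft relation.

As printed, the statements in \cite{KO} use two tacit hypotheses: that $g$ preserves $\kk Q_1$, and that the eigenvalues of $g^\ell$ lie in $\kk$. We recover the statements under these hypotheses, show that neither can simply be omitted, and prove versions that hold without them. See Remarks \ref{rem:loops} and \ref{rem:compare}, the second of which also corrects the printed definition of $\Gamma_T$.

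\section{Background and preliminaries}
\subsection{The Hopf algebras and their actions}\label{sec:hopf}
Let $G=\langle g\rangle\cong\ZZ$. A linear map $f$ between $G$-modules has \emph{weight} $p\in\kk^\times$ if $gf=pfg$. When $g$ is an automorphism of an algebra $\Lambda$, a \emph{$g$-derivation} is a linear map $x\colon\Lambda\to\Lambda$ with
\[
x(vw)=v\,x(w)+x(v)\,g(w).
\]

For $q\neq0,1$, the Hopf algebra $\uqb$ is generated by $g^{\pm1}$ and $x$, where $g$ is grouplike, $gx=qxg$, and $\Delta(x)=1\otimes x+x\otimes g$. An action of $\uqb$ on $\Lambda$, meaning a module algebra structure, is therefore an automorphism $g$ together with a $g$-derivation $x$ of weight $q$. If $q$ has order $r$ and $r\mid n$, then $T(r,n)=\uqb/\langle g^n-1,x^r\rangle$.

For $q\ne0,\pm1$, we replace the usual generators $K,E,F$ of $\Uqsl$ by $g=K$, $x=E$, $y=KF$. An action of $\Uqsl$ is then an automorphism $g$ together with $g$-derivations $x,y$ of weights $q^2,q^{-2}$ such that
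\begin{equation}\label{eq:sl2}
q^2xy-yx=\kappa(g^2-1),\qquad \kappa=(q-q^{-1})^{-1}.
\end{equation}
This is the relation $EF-FE=\kappa(K-K^{-1})$ multiplied on the left by $K$. If $q$ has odd order $n>2$, then $\uqsl$ is the quotient by $\langle K^n-1,E^n,F^n\rangle=\langle g^n-1,x^n,y^n\rangle$.

\subsection{Sums of $q$-commuting terms}
If $p$ has order $r$, then multiplying the roots of $X^r-1$ gives
\begin{equation}\label{eq:sign}
p^{r(r-1)/2}=(-1)^{r-1}.
\end{equation}

\begin{lemma}\label{lem:sums}
Let $x=\sum x_i$ and $y=\sum y_i$ be finite sums in an algebra, and let $p\in\kk^\times$.
\begin{enumerate}[(a)]
\item If $p$ has order $r$ and $x_jx_i=p\,x_ix_j$ for $i<j$, then $x^r=\sum x_i^r$.
\item If $y_jx_i=p\,x_iy_j$ for $i\neq j$, then $p\,xy-yx=\sum(p\,x_iy_i-y_ix_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (b) the cross terms cancel. In (a), induction reduces us to two summands. By the $q$-binomial theorem \cite[\S IV.2]{Ka}, the coefficient of $x_1^kx_2^{r-k}$ in $(x_1+x_2)^r$ for $0<k<r$ is $\prod_{i=1}^k(1-p^{r+1-i})/(1-p^i)$, whose first factor is zero.
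\end{proof}

Let $x,y$ be $g$-derivations of weights $p,p^{-1}$. Apply the lemma to the operators $1\otimes x+x\otimes g$ and $1\otimes y+y\otimes g$ on $\Lambda\otimes\Lambda$. It shows that $p\,xy-yx$ is a $g^2$-derivation, and that $x^r$ is a $g^r$-derivation if $p$ has order $r$. Also $g^2-1$ is a $g^2$-derivation, and conjugation by $g$ preserves $g$-derivations. A skew derivation is determined by its values on generators. Hence \emph{each relation in Section \ref{sec:hopf} may be tested on algebra generators of $\Lambda$}.

\subsection{Quivers, path algebras, and filtered actions}
For a finite quiver $Q=(Q_0,Q_1,s,t)$, the path algebra $\kk Q$ has generators $e_i$ ($i\in Q_0$) and $a\in Q_1$, and relations
\begin{equation}\label{eq:kQ}
e_ie_j=\delta_{ij}e_i,\qquad \sum_i e_i=1,\qquad a=e_{sa}\,a\,e_{ta}.
\end{equation}
Put $M=\kk Q_0\oplus\kk Q_1$, so that $M^l$ is the span of the paths of length at most $l$, for $l\geq1$. An action is \emph{filtered} if it preserves $\kk Q_0$ and $M$, and hence every $M^l$. We write $L_v$ and $R_v$ for left and right multiplication by $v$, and $\gamma_i$ for the coefficient of $e_i$ in an element $\gamma\in\kk Q_0$.

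As in \cite{KO}, a representation of a possibly infinite quiver has finite total dimension and assigns to an arrow $a$ a map $A\colon W_{ta}\to W_{sa}$. A path $ab$ thus acts as the composite $AB$.

\section{Parametrizing the actions}\label{sec:param}
\subsection{Splitting off the action on vertices}
In this subsection $g$ is an automorphism of $\kk Q$ preserving $\kk Q_0$, and $p\neq0,1$. Then $g$ permutes the primitive idempotents of $\kk Q_0$, say $g(e_i)=e_{g\cdot i}$.

\begin{lemma}\label{lem:split}
The formula
\begin{equation}\label{eq:split}
x=R_\gamma+\sigma-L_\gamma g
\end{equation}
gives a bijection between $g$-derivations $x$ of weight $p$ preserving $\kk Q_0$ and pairs $(\gamma,\sigma)$, where $\gamma\in\kk Q_0$ satisfies $g(\gamma)=p\gamma$ and $\sigma$ is a $g$-derivation of weight $p$ killing $\kk Q_0$.
\end{lemma}
\begin{proof}
If $g(\gamma)=p\gamma$, then $D_\gamma(v)=v\gamma-\gamma g(v)$ is a $g$-derivation of weight $p$, so each pair gives such an $x$.

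Given $x$, put $\gamma=\sum_ie_ix(e_i)$. Then $g(\gamma)=p\gamma$, since $g$ permutes the $e_i$. Multiply the identity $x(e_ie_j)=e_ix(e_j)+x(e_i)g(e_j)$ on the left by $e_i$ and sum over $i$ to get
\[
e_j\gamma=x(e_j)+\gamma g(e_j).
\]
So $\sigma=x-D_\gamma$ kills $\kk Q_0$.

For uniqueness, suppose that $g(\gamma)=p\gamma$ and $D_\gamma$ kills $\kk Q_0$. Then $(1-p)\gamma^2=D_\gamma(\gamma)=0$, so $\gamma=0$.
\end{proof}

The condition $g(\gamma)=p\gamma$ says that $\gamma_{g\cdot i}=p^{-1}\gamma_i$. In particular,
\begin{equation}\label{eq:orbit}
\gamma_i\neq0\quad\Longrightarrow\quad p^{\#(G\cdot i)}=1.
\end{equation}

\begin{lemma}\label{lem:relations}
Let $x$ have weight $p$ and correspond to $(\gamma,\sigma)$. If $p$ has order $r$, then
\begin{equation}\label{eq:power}
x^r=R_{\gamma^r}+\sigma^r-L_{\gamma^r}g^r.
\end{equation}
For any $p$, if $y$ has weight $p^{-1}$ and corresponds to $(\beta,\rho)$, then
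\begin{equation}\label{eq:bracket}
p\,xy-yx=p\,\sigma\rho-\rho\sigma+(1-p)(L_{\gamma\beta}g^2-R_{\gamma\beta}).
\end{equation}
\end{lemma}
\begin{proof}
Put $(x_1,x_2,x_3)=(R_\gamma,\sigma,-L_\gamma g)$ and $(y_1,y_2,y_3)=(R_\beta,\rho,-L_\beta g)$, allowing $y$ any weight other than $1$ for the moment. Since $\sigma$ and $\rho$ kill $\kk Q_0$, the Leibniz rule gives $\rho R_\gamma=pR_\gamma\rho$ and $\sigma L_\beta=L_\beta\sigma$. Together with $gR_\gamma=pR_\gamma g$ and $g\sigma=p\sigma g$, this yields
\[
y_jx_i=p\,x_iy_j\qquad(i<j).
\]
Taking $y=x$, we may apply Lemma \ref{lem:sums}(a). As $gL_\gamma=pL_\gamma g$, we have $x_3^r=(-1)^rp^{r(r-1)/2}L_{\gamma^r}g^r$, and \eqref{eq:power} follows from \eqref{eq:sign}.

If $y$ has weight $p^{-1}$, exchanging $x$ and $y$ gives the displayed relation for $i>j$ too, so Lemma \ref{lem:sums}(b) applies. Its terms for $i=1$ and $i=3$ are $(p-1)R_{\gamma\beta}$ and $(1-p)L_{\gamma\beta}g^2$.
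\end{proof}

\subsection{Actions of $\uqb$ and $T(r,n)$}
The results below include the classification of actions on $\kk Q_0$, as the case $Q_1=\emptyset$.

\begin{theorem}\label{thm:b}
Filtered actions of $\uqb$ on $\kk Q$ are in bijection with the following data.
\begin{enumerate}[(i)]
\item A permutation $g$ of $Q_0$, and scalars $(\gamma_i)_{i\in Q_0}$ with $\gamma_{g\cdot i}=q^{-1}\gamma_i$.
\item An extension of $e_i\mapsto e_{g\cdot i}$ to a linear automorphism $g$ of $M$, with $g(a)\in e_{g\cdot sa}Me_{g\cdot ta}$ for $a\in Q_1$.
\item A linear map $\sigma\colon M\to M$ such that, for $a\in Q_1$,
\[
(\sigma1)\ \ \sigma(\kk Q_0)=0,\qquad
(\sigma2)\ \ \sigma(a)=e_{sa}\sigma(a)e_{g\cdot ta},\qquad
(\sigma3)\ \ \sigma g(a)=q^{-1}g\sigma(a).
\]
\end{enumerate}
The generator $x$ acts by
\begin{equation}\label{eq:xaction}
x(e_i)=\gamma_ie_i-q^{-1}\gamma_ie_{g\cdot i},\qquad
x(a)=\gamma_{ta}a-q^{-1}\gamma_{sa}g(a)+\sigma(a).
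\end{equation}
\end{theorem}
\begin{proof}
An automorphism preserving $\kk Q_0$ and $M$ restricts to a permutation and a map as in (ii). Conversely, such a map respects \eqref{eq:kQ}, so it extends uniquely to an endomorphism of $\kk Q$. The extension is bijective because it maps each finite-dimensional space $M^l$ onto itself.

Fix $g$. By Lemma \ref{lem:split}, choosing $x$ amounts to choosing $\gamma$ as in (i) and a $g$-derivation $\sigma$ of weight $q$ which kills $\kk Q_0$ and preserves $M$. A linear map $\sigma$ is a $g$-derivation exactly when
\[
v\longmapsto\begin{pmatrix}v&\sigma(v)\\0&g(v)\end{pmatrix}
\]
is an algebra homomorphism. So by \eqref{eq:kQ}, a map on $M$ satisfying $(\sigma1)$ extends to a $g$-derivation, necessarily unique, exactly when $(\sigma2)$ holds. Testing the weight on generators gives $(\sigma3)$. Finally, \eqref{eq:xaction} is \eqref{eq:split} evaluated on generators.
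\end{proof}

\begin{remark}\label{rem:loops}
The data listed in \cite{KO} are those above with $g(\kk Q_1)=\kk Q_1$. This equality is automatic if $Q$ has no loops, since $e_iMe_j\subseteq\kk Q_1$ for $i\ne j$. For a single loop $a$, the filtered action with $g(a)=a+1$ and $x=0$ violates it. So (ii) must be stated on $M$ in order to cover every filtered action.
\end{remark}

\begin{corollary}\label{cor:taft}
Let $q$ have order $r$, with $r\mid n$. The action factors through $T(r,n)$ if and only if $g^n=1$ on $M$, every vertex with $\gamma_i\neq0$ has $\#(G\cdot i)=r$, and
\[
\sigma^r(a)=\gamma_{sa}^r\,g^r(a)-\gamma_{ta}^r\,a\qquad(a\in Q_1).
\]
\end{corollary}
\begin{proof}
Test $x^r=0$ on generators using \eqref{eq:power}, noting that $g$ fixes $\gamma^r$. On arrows this is the displayed equation. On vertices it reads $\gamma_i^r(e_i-e_{g^r\cdot i})=0$, which is the orbit condition by \eqref{eq:orbit}.
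\end{proof}

\subsection{Actions of $\Uqsl$ and $\uqsl$}
Given $\gamma^E,\gamma^F\in\kk Q_0$, put
\[
\omega=\kappa-(1-q^2)\gamma^E\gamma^F\in\kk Q_0.
\]
Thus $\omega_i=0$ means $\gamma_i^E\gamma_i^F=-q/(1-q^2)^2$.

\begin{theorem}\label{thm:sl2}
Filtered actions of $\Uqsl$ on $\kk Q$ are in bijection with pairs of data $(g,\gamma^E,\sigma^E)$ and $(g,\gamma^F,\sigma^F)$ as in Theorem \ref{thm:b}, with the same $g$ and with parameters $q^2$ and $q^{-2}$ respectively, such that $\omega_i=0$ whenever $g^2\cdot i\neq i$, and
\[
(\sigma4)\quad q^2\sigma^E\sigma^F(a)-\sigma^F\sigma^E(a)=\omega_{sa}\,g^2(a)-\omega_{ta}\,a\qquad(a\in Q_1).
\]
Here $K$ acts as $g$, while $E$ and $KF$ act by \eqref{eq:xaction} for the respective data and parameters.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:b} to $x$ and to $y$. By \eqref{eq:bracket}, the remaining relation \eqref{eq:sl2} reads
\[
q^2\sigma^E\sigma^F-\sigma^F\sigma^E=L_\omega g^2-R_\omega.
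\]
Test it on generators, noting that $g$ fixes $\omega$. On $e_i$ it says $0=\omega_i(e_{g^2\cdot i}-e_i)$, and on arrows it is $(\sigma4)$.
\end{proof}

\begin{corollary}\label{cor:small}
Let $q$ have odd order $n>2$. The action factors through $\uqsl$ if and only if $g^n=1$ on $M$ and
\[
(\sigma^\bullet)^n(a)=\big((\gamma^\bullet_{sa})^n-(\gamma^\bullet_{ta})^n\big)a\qquad(a\in Q_1,\ \bullet\in\{E,F\}).
\]
In that case every orbit in $Q_0$ has $1$ or $n$ elements.
\end{corollary}
\begin{proof}
Both $q^{\pm2}$ have order $n$. If $g^n=1$, then by \eqref{eq:power} the operators $x^n$ and $y^n$ kill $\kk Q_0$, and they kill the arrows exactly when the displayed equations hold. The size of an orbit divides $n$. If it exceeds $1$, then it exceeds $2$, so $\omega_i=0$ and $\gamma_i^E\neq0$ on that orbit. By \eqref{eq:orbit} its size is $n$.
\end{proof}

\section{Bimodules in the tensor category $\rep(H)$}\label{sec:bimod}
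\subsection{The quivers and bimodules}
Let $\rep(H)$ be the category of finite-dimensional $H$-modules. Fix indecomposable algebras $S=\kk^m$ and $S'=\kk^{m'}$ in $\rep(H)$, and let $\cB$ be the category of $S$-$S'$-bimodules in $\rep(H)$. By \eqref{eq:xaction}, each $G$-orbit of primitive idempotents spans an $H$-stable ideal. So there is only one orbit in $S$, and we index its elements by $\ZZ/m\ZZ$ with $g(e_i)=e_{i+1}$. We do the same for $S'$, marking its idempotents and scalars with primes. Fix integers $z_1,z_2$ and set
\[
\ell=\lcm(m,m'),\qquad d=\gcd(m,m')=z_1m+z_2m',\qquad \epsilon=z_1m.
\]

For $H=T(r,n)$, Corollary \ref{cor:taft} shows that $\ell\mid n$, that $\gamma_0=0$ unless $m=r$, and that $\gamma'_0=0$ unless $m'=r$.

\begin{notation}\label{not:quivers}
For $\mu,\eta\in\kk^\times$, consider the vertex set $\kk^\times\times\ZZ/d\ZZ$ and, for each vertex $(\lambda,k)$, the arrows
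\[
a\colon(\mu\lambda,k+1)\to(\lambda,k),\qquad
b\colon(\lambda,k)\to(\lambda,k),\qquad
c\colon(\mu^{-1}\lambda,k+1)\to(\lambda,k).
\]
We use the following quivers with relations from \cite[\S4]{KO}.
\begin{itemize}
\item $\Gamma(\mu,d)$ has the arrows $a,b$ and the relations $ba=\mu ab$.
\item $\Gamma'(\mu,\eta,d)$ has the arrows $a,b,c$ and the relations $ba=\mu ab$, $cb=\mu bc$, $ca=\eta ac$.
\item $\Gamma_T$ has the vertices $(\zeta,k)$ with $\zeta^{n/\ell}=1$, the arrows $a$ for $\mu=q^\ell$, and at $(\zeta,k)$ the relation
\begin{equation}\label{eq:GammaT}
a^r=\gamma_0^r\,\zeta^{z_2}-(-1)^{r-d}(\gamma_0')^r\,\zeta^{-z_1}.
\end{equation}
If the right side is nonzero, then $d\mid r\mid\ell$, so the path $a^r$ is closed.
\item $\Gamma'_T$ has the vertices $(1,k)$, the arrows $a,c$ for $\mu=1$, and the relations
\[
ca=q^2ac,\qquad a^d=(\gamma_0^E)^n-(\gamma_0^{E\prime})^n,\qquad c^d=(\gamma_0^F)^n-(\gamma_0^{F\prime})^n.
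\]
\end{itemize}
We write $\nrep$ for the category of representations in which each loop $b$ acts nilpotently.
\end{notation}

\subsection{From bimodules to graded spaces}
By a \emph{$G$-space} we mean a finite-dimensional space $V=\bigoplus V^i_j$, graded by $\ZZ/m\ZZ\times\ZZ/m'\ZZ$, with an automorphism $g$ of degree $(1,1)$.

\begin{proposition}\label{prop:graded}
The category $\cB$ is isomorphic to the category of $G$-spaces equipped with the following operators of degree $(0,1)$.
\begin{enumerate}[(a)]
\item For $\uqb$: an operator $\sigma$ of weight $q$.
\item For $T(r,n)$: as in (a), with $g^n=1$ and $\sigma^r=\gamma_0^rg^r-(\gamma_0')^r$.
\item For $\Uqsl$: operators $\sigma^E,\sigma^F$ of weights $q^2,q^{-2}$, with $q^2\sigma^E\sigma^F-\sigma^F\sigma^E=\omega_0g^2-\omega_0'$.
\item For $\uqsl$: as in (c), with $g^n=1$ and $(\sigma^\bullet)^n=(\gamma_0^\bullet)^n-(\gamma_0^{\bullet\prime})^n$ for $\bullet\in\{E,F\}$.
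\end{enumerate}
\end{proposition}
\begin{proof}
An $S$-$S'$-bimodule is a graded space, with $V^i_j=e_iVe'_j$. Taking a homogeneous basis as arrows identifies the triangular algebra $(S\times S')\oplus V$ with a path algebra. Making $V$ an object of $\cB$ is the same as extending the action on $S\times S'$ to this algebra with $V$ stable. The results of Section \ref{sec:param} now give the listed data, since the scalars in the relations are constant on orbits.

A bimodule map commuting with $g$ commutes with the two outer terms of \eqref{eq:split}. It therefore commutes with $x$ exactly when it commutes with $\sigma$, and likewise for $y$. So the morphisms also agree.
\end{proof}

Given a $G$-space $V$ and an operator $\sigma$ of degree $(0,1)$ and weight $p$, put
\begin{equation}\label{eq:W}
W_k=V^0_k\ \ (0\le k<d),\qquad W=\bigoplus_{k=0}^{d-1}W_k,\qquad h=g^\ell|_W,\qquad
A|_{W_k}=\begin{cases}\sigma&k<d-1,\\ g^{-\epsilon}\sigma&k=d-1.\end{cases}
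\end{equation}
Since $g^{-\epsilon}$ has degree $(0,-d)$, the operator $A$ maps $W_k$ to $W_{k+1}$, with indices in $\ZZ/d\ZZ$. It satisfies $hA=p^\ell Ah$.

\begin{proposition}\label{prop:restrict}
Fix $p_1,\dots,p_N\in\kk^\times$. Then \eqref{eq:W} is an equivalence between the categories of
\begin{itemize}
\item $G$-spaces with operators $\sigma_1,\dots,\sigma_N$ of degree $(0,1)$ and weights $p_1,\dots,p_N$, and
\item finite-dimensional $\ZZ/d\ZZ$-graded spaces with an automorphism $h$ of degree $0$ and operators $A_1,\dots,A_N$ of degree $1$ such that $hA_\nu=p_\nu^\ell A_\nu h$.
\end{itemize}
Moreover, two maps on $V$ of the same weight are equal if they agree on $W$.
\end{proposition}
\begin{proof}
Every degree is uniquely of the form $(i,k+i)$ with $0\le i<\ell$ and $0\le k<d$. Indeed, the difference of the coordinates modulo $d$ determines $k$, after which $i$ is known modulo $m$ and $m'$, and there are $\ell d=mm'$ degrees. Hence
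\[
V=\bigoplus_{i=0}^{\ell-1}g^iW=\kk[g^{\pm1}]\otimes_{\kk[g^{\pm\ell}]}W.
\]
So for a $G$-space $V'$, a linear map $f\colon W\to V'$ with $g^\ell f=p^\ell fh$ has exactly one extension to $V$ of weight $p$, namely $g^iw\mapsto p^{-i}g^if(w)$. If $f$ is homogeneous, the extension has the same degree. Uniqueness gives the last assertion.

Given $(W,h,A_\nu)$, define $V$ by the tensor product above, with $g^i\otimes W_k$ in degree $(i,k+i)$. Define $\sigma_\nu$ on $W$ by \eqref{eq:W} and extend it with $p=p_\nu$. This proves essential surjectivity.

Taking $p=1$, a graded map $W\to W'$ commuting with $h$ extends uniquely to a graded map $\varphi\colon V\to V'$ commuting with $g$. Both $\varphi\sigma_\nu$ and $\sigma_\nu\varphi$ have weight $p_\nu$. They are equal exactly when they agree on $W$, that is, when $\varphi A_\nu=A_\nu\varphi$ on $W$. So the functor is fully faithful.
\end{proof}

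\subsection{The four equivalences}
The two propositions describe $\cB$ over any field and for all $m,m'$. The quivers of Notation \ref{not:quivers} appear when we decompose $W$ under $h$. Let $\cB^{\rm sp}$ be the full subcategory of $\cB$ on which $g^\ell$ has all its eigenvalues in $\kk$. It equals $\cB$ when $\kk$ is algebraically closed.

\begin{theorem}\label{thm:main}
There are the following equivalences of categories.
\begin{enumerate}[(a)]
\item If $H=\uqb$, then $\cB^{\rm sp}\simeq\nrep\Gamma(q^\ell,d)$.
\item If $H=T(r,n)$ and $\kk$ contains a primitive $(n/\ell)$-th root of unity, then $\cB\simeq\rep(\Gamma_T)$.
\item If $H=\Uqsl$ and $m,m'>2$, then $\cB^{\rm sp}\simeq\nrep\Gamma'(q^{2\ell},q^2,d)$.
\item If $H=\uqsl$ and $m,m'>2$, then $\cB\simeq\rep(\Gamma'_T)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:restrict} to the data of Proposition \ref{prop:graded}. Each relation there equates two operators of weight $1$, so it may be tested on $W$.

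(a) Put $\mu=q^\ell$. Decompose $W_k$ into the generalized eigenspaces $W_{\lambda,k}$ of $h$, and let $B=h-\lambda$ on $W_{\lambda,k}$. The relation $hA=\mu Ah$ can be written
\[
(h-\mu\lambda)A=\mu A(h-\lambda).
\]
It therefore holds exactly when $A(W_{\lambda,k})\subseteq W_{\mu\lambda,k+1}$ for all $(\lambda,k)$ and $BA=\mu AB$. Conversely, a representation with $B$ nilpotent determines the automorphism $h=\lambda+B$, whose generalized eigenspaces in degree $k$ are the $W_{\lambda,k}$. A graded map commutes with $h$ exactly when it preserves these spaces and commutes with $B$. This proves (a).

(b) The relation $g^n=1$ becomes $h^{n/\ell}=1$. By the hypothesis on $\kk$, this says that $h$ is diagonalizable, so $B=0$, with eigenvalues satisfying $\zeta^{n/\ell}=1$. It remains to rewrite $\sigma^r=\gamma_0^rg^r-(\gamma_0')^r$.

On $W_k$, the operator $A^r$ is $\sigma^r$ followed by a nonzero multiple of a power of $g$. So if $\gamma_0=\gamma_0'=0$, the relation is $A^r=0$, as required. Otherwise $m$ or $m'$ equals $r$, so $r=ud$ for an integer $u$. On $W_k$ we have $A^d=\sigma^kg^{-\epsilon}\sigma^{d-k}=q^{k\epsilon}g^{-\epsilon}\sigma^d$. Since $r\mid u\epsilon$, its $u$-th power is
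\[
A^r=\theta\,g^{-u\epsilon}\sigma^r,\qquad \theta=q^{d\epsilon\,u(u-1)/2}.
\]
As $r-u\epsilon=z_2um'$, the relation becomes
\[
A^r=\theta\,\gamma_0^r\,g^{z_2um'}-\theta\,(\gamma_0')^r\,g^{-z_1um}.
\]
If $\gamma_0\ne0$, then $m=r$, so $um'=\ell$ and $\theta=1$. If $\gamma_0'\neq0$, then $m'=r$, so $um=\ell$ and $q^\epsilon=q^d$ has order $u$. In that case \eqref{eq:sign} gives $\theta=(-1)^{(u-1)d}=(-1)^{r-d}$. The relation is thus $A^r=\gamma_0^rh^{z_2}-(-1)^{r-d}(\gamma_0')^rh^{-z_1}$, which is \eqref{eq:GammaT}.

(c) Let $A,C$ correspond to $\sigma^E,\sigma^F$, and put $\mu=q^{2\ell}$. The argument of (a) gives the arrows $a,b,c$ with $BA=\mu AB$ and $BC=\mu^{-1}CB$. Since $m,m'>2$, Theorem \ref{thm:sl2} gives $\omega_0=\omega_0'=0$, so the remaining relation is $\sigma^F\sigma^E=q^2\sigma^E\sigma^F$. Also $\gamma_0^E\neq0$, so $q^{2m}=1$ by \eqref{eq:orbit}, and $g^\epsilon$ commutes with $\sigma^E$ and $\sigma^F$. On each $W_k$, the operators $CA$ and $AC$ are therefore $\sigma^F\sigma^E$ and $\sigma^E\sigma^F$ followed by the same power of $g$. The relation becomes $CA=q^2AC$.

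(d) By Corollary \ref{cor:small}, $m=m'=\ell=d=n$. So $g^n=1$ says that $h=1$, which leaves only the vertices $(1,k)$ and forces $B=0$. Then $g^\epsilon=1$, so $A$ and $C$ are the restrictions of $\sigma^E$ and $\sigma^F$. The other relations of Proposition \ref{prop:graded}(d) are those of $\Gamma'_T$.
\end{proof}

\begin{remark}\label{rem:compare}
We compare Theorem \ref{thm:main} with the statements in \cite[\S4]{KO}.
\begin{enumerate}[(1)]
\item The presence of the roots of unity in (b) and the condition $m,m'>2$ in (c) and (d) are standing assumptions there. The further assumption in (c) that $q$ has odd order is not needed.
\item Parts (a) and (c) are stated there for $\cB$, but the eigenspace decomposition in the proof requires $V\in\cB^{\rm sp}$. The distinction matters. For $\kk=\mathbb R$, $q=2$ and $m=m'=1$, letting $g$ act on $\mathbb R^2$ by a quarter turn and $x$ by zero gives a simple object of $\cB=\rep(\uqb)$ with endomorphism ring $\mathbb C$. All simple objects of $\nrep\Gamma(2,1)$ are one-dimensional.
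\item The arrows of $\Gamma_T$ are printed there as $(\zeta,k+1)\to(\zeta,k)$. This agrees with ours when $q^\ell=1$. Otherwise the factor $q^\ell$ is needed, as the case $m=m'=1$, $\cB=\rep(T(r,n))$ shows.
\item Formula \eqref{eq:GammaT} specializes to the four relations listed there, according to which of $m,m'$ equal $r$. The expression $a^u$ in that list is to be read as the $u$-th power of the cycle of length $d$, as is also done in \cite[Remark 10.5]{St}.
\end{enumerate}
\end{remark}

\end{document}
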